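\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[PT-symmetric quartic matrix and Calogero models]{Reality of all
energies in PT-symmetric quartic matrix and Calogero models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the PT-symmetric quantum mechanics of an $N\times N$
matrix in the potential $-\Tr X^4$, with an arbitrary mass matrix, has
only real and positive energies, in the non-singlet sectors as well as
in the singlet sector. The model is equivalent to a self-adjoint complex
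matrix model with potential $\Tr(ZZ^\dagger)^2$. The equivalence with a
double-well matrix model asserted by Meisinger and Ogilvie is shown to
fail for every $N\geq2$. We also prove reality of the energies of the
Calogero model in a wrong-sign quartic potential, for any number of
particles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The subject of this paper is the quantum mechanics of a Hermitian
$N\times N$ matrix $X$ in the `wrong-sign' potential $-\Tr X^4$, with
the PT-symmetric boundary conditions of Bender and Boettcher \cite{BB}.
The Hamiltonian is not self-adjoint, and the basic question is whether
its eigenvalues are real. For singlets, i.e., wave functions invariant
under conjugation of $X$, the model reduces to $N$ free fermions, and
the answer follows from the one-dimensional theory. In the other sectors
the eigenvalues of $X$ interact and this reduction is lost.

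We answer the question in all sectors and for all $N$ by constructing an
equivalent self-adjoint operator. In the simplest case our result says
that the eigenvalues of
$$
-\Delta_X-\Tr X^4\qquad\text{and}\qquad
-\tfrac12\Delta_Z+\Tr(ZZ^\dagger)^2
$$
coincide, with multiplicities, where the second operator acts on square
integrable functions of a complex $N\times N$ matrix $Z$ which are
invariant under $Z\mapsto Zu$, $u\in U(N)$. A different partner, a
tilted double-well model for a Hermitian matrix, was obtained by
Meisinger and Ogilvie \cite{MO,OM} from a formal functional integral. We
show that it does not reproduce the non-singlet energies.

\subsection{The matrix models}
Let $\F$ denote the real numbers, the complex numbers or the
quaternions, and let $\beta=\dim_\R\F$. Let $V$ be the space of
self-adjoint $N\times N$ matrices over $\F$, with the inner product
$\la X,Y\ra=\operatorname{Re}\Tr XY$ and the corresponding Laplacian
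$\Delta$. Polynomials on $V$, including $\la\cdot,\cdot\ra$, are
extended holomorphically to $V_\C=V\oplus iV$. We consider
\begin{equation}\label{H}
H=-\Delta-\Tr X^4-2\la A,X^2\ra+2is\Tr X,\qquad A\in V,\quad s>-1 .
\end{equation}
The mass matrix $-2A$ is arbitrary, so $H$ need not have any continuous
symmetry.

As in one dimension, the boundary conditions are imposed by moving into
the complex domain. We fix a smooth real function $\kappa$ on $\R$ and a
constant $c$ such that
\begin{equation}\label{kappa}
\kappa(t)\geq c>0,\qquad |\kappa'(t)|<1\quad(t\in\R),\qquad
\sup|\kappa''|<\infty ,
\end{equation}
and we require wave functions to be square integrable on
\begin{equation}\label{Gamma}
\Gamma=\{X=S-i\kappa(S):\ S\in V\}.
\end{equation}
For $\F=\C$ this is the set of normal matrices with eigenvalues on the
curve $t-i\kappa(t)$. Constant $\kappa$ gives the shifted real line of
Buslaev and Grecchi \cite{BG}. The choice $\kappa(t)=\sqrt{t^2+4}$ gives
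the curve $-2i\sqrt{1+iy}$, $y\in\R$, of Jones and Mateo \cite{JM},
which is the one used in \cite{MO}. The eigenvalues turn out not to
depend on $\kappa$.

\subsection{The self-adjoint partner}
Let $\Omega\subset V$ be the cone of positive definite matrices, with
the measure $dm=(\det P)^s\,dP$, and let
$$
\delta=1+\beta(N-1)/2,\qquad \nu=\delta+s .
$$
The partner of $H$ is the operator
\begin{equation}\label{h}
h=-2\la P,\nabla^2\ra-2\nu\Tr\nabla+\Tr(P+A)^2
\end{equation}
in $L^2(\Omega,m)$. It is self-adjoint and positive, with discrete
spectrum. Our main result, Proposition~\ref{main}, states that $H$ and
$h$ have the same eigenvalues with the same multiplicities, that $H$ has
no Jordan blocks, and that its eigenfunctions are complete. It also
provides an explicit inner product in which $H$ is essentially
self-adjoint. Proposition~\ref{calogero} gives the same conclusions for
the $N$-body Calogero model with exchange terms in the external
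potential $-x^4-2ax^2+2isx$.

\subsection{Method}
The proof rests on a function $F(X,P)$ which satisfies $H_XF=h_PF$ and
is square integrable on $\Gamma\times\Omega$. Integration against $F$
maps eigenfunctions of $H$ to eigenfunctions of $h$, and conversely. We
show that both maps are injective, and the result follows by counting
dimensions. No asymptotic information on solutions of the partial
differential equation $H\psi=E\psi$ is needed.

\subsection{Related previous work}
For $N=1$, reality of the eigenvalues was proved in various parameter
ranges by Buslaev and Grecchi \cite{BG}, Dorey, Dunning and Tateo
\cite{DDT}, and Shin \cite{Shin}, and in the optimal range $s\geq-1$ by
Eremenko and Gabrielov \cite{EG}. The relations of this oscillator to
radial quartic oscillators and to double wells go back to Andrianov
\cite{And1,And2} and to \cite{BG}; see also \cite{JM}. They are obtained
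by removing a cubic phase and taking a Fourier transform, and our kernel
$F$ is a many-variable version of that transformation. Kernel identities
with two different operators on the two sides are an established tool
for Calogero--Sutherland models; see, e.g., \cite{HL}. Our injectivity
proof uses the Gaussian approximation of Baouendi and Treves \cite{BT}.

With several degrees of freedom, PT-symmetric polynomial Hamiltonians
are often found numerically to have non-real eigenvalues \cite{BW}. The
model \eqref{H}, with $\F=\C$, scalar $A$ and $s=0$, was introduced in
\cite{MO}. The equivalence with a double well stated there and in
\cite{OM} is explicitly meant to include non-singlet states, and it is
used to deduce that the ground state is a singlet. To our knowledge it
has been the only argument for reality of the non-singlet energies. We
disprove this equivalence in Proposition~\ref{differ}, and we prove the
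statement about the ground state in Corollary~\ref{complex}.
PT-symmetric deformations of the Calogero model of other kinds were
studied in \cite{ZT,FZ}.

\subsection{Plan of the paper}
Section~\ref{sec2} contains the kernel identity and two rules for
integration by parts. The main result is proved in Section~\ref{sec3}.
We compare with the double-well model in Section~\ref{sec4}, and we
treat the Calogero model in Section~\ref{sec5}. Section~\ref{sec6}
comments on the scope of the results.

\subsection{Notation}
We write $d=N\delta$ for the dimension of $V$, $e_1,\dots,e_d$ for an
orthonormal basis, and $|S|^2=\la S,S\ra$. The determinant is the
product of the $N$ eigenvalues. We put $L_XY=(XY+YX)/2$. The form
$\la L_XY,Z\ra$ is totally symmetric. If $X\in V$ has eigenvalues $x_k$,
then $L_X$ has eigenvalues $x_k$ and, $\beta$ times each, $(x_k+x_l)/2$
with $k<l$. Hence $L_P$ is positive for $P\in\Omega$, and
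\begin{equation}\label{trL}
\sum_j\la L_Xe_j,e_j\ra=\delta\Tr X .
\end{equation}
In \eqref{h},
$\la P,\nabla^2\ra=\sum_{j,k}\la L_Pe_j,e_k\ra\partial_j\partial_k$ and
$\Tr\nabla=\sum_j(\Tr e_j)\partial_j$. We denote by $\cS$ the space of
restrictions to $\Omega$ of smooth functions on $V$ which, together with
all derivatives, decay on $\Omega$ faster than any power of $|P|$. Since
$s>-1$, the measure $m$ is finite on bounded sets and
$\cS\subset L^2(\Omega,m)$. The letter $C$ denotes varying constants.

\section{Identities}\label{sec2}
This section collects the identities on which the rest of the paper
depends.

\subsection{Kernel identity}
The operators $H$ and $h$ are related as follows:

\begin{prop}\label{kernel}
The function
\begin{equation}\label{F}
F(X,P)=e^{-i\Phi},\qquad \Phi=\tfrac13\Tr X^3+\la X,P+A\ra ,
\end{equation}
satisfies $H_XF=h_PF$.
\end{prop}

\begin{proof}
We have $\nabla_X\Phi=X^2+P+A$. The derivative of $X\mapsto X^2$ is
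$2L_X$, so $\Delta_X\Phi=2\delta\Tr X$ by \eqref{trL}. Thus
$-\Delta_XF/F=\Tr(X^2+P+A)^2+2i\delta\Tr X$, and
$$
H_XF/F=2\la P,X^2\ra+2i\nu\Tr X+\Tr(P+A)^2 .
$$
Since $\nabla_PF=-iXF$, the right-hand side equals $h_PF/F$.
\end{proof}

\subsection{Integration by parts on the cone}
The measure $m$ is chosen to make $h$ symmetric:

\begin{lemma}\label{cone}
For $f,g\in\cS$,
\begin{equation}\label{green}
\int_\Omega\big(-\la P,\nabla^2\ra f-\nu\Tr\nabla f\big)g\,dm
=\int_\Omega\la L_P\nabla f,\nabla g\ra\,dm .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{trL},
$\operatorname{div}(L_P\nabla f)=\la P,\nabla^2\ra f+\delta\Tr\nabla f$.
Moreover, $\nabla\log\det P=P^{-1}$ and
$\la P^{-1},L_P\nabla f\ra=\Tr\nabla f$. The difference of the two sides
of \eqref{green} is therefore, up to sign, the integral of
$\operatorname{div}\big(g(\det P)^sL_P\nabla f\big)$. For $s>1$ this
vector field is $C^1$ up to $\partial\Omega$ and vanishes there, so the
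integral is zero. Both sides of \eqref{green}, with $\nu=\delta+s$, are
holomorphic in $\operatorname{Re}s>-1$, which gives the general case.
\end{proof}

\subsection{Integration by parts on the contour}\label{sec23}
We use $S$ as a coordinate on $\Gamma$ and put $L^2(\Gamma)=L^2(V,dS)$.
The map $S\mapsto\kappa(S)$ is smooth. By the Daletskii--Krein formulae
(see \cite[Section~V.3]{Bha}), its derivative $K(S)$ is a symmetric
operator on $V$ whose eigenvalues are first divided differences of
$\kappa$, and its second derivative is given by second divided
differences. Thus \eqref{kappa} implies that $\|K(S)\|<1$ and that $K$
has bounded first derivatives. It follows that the Jacobian
$J=dX/dS=1-iK$ satisfies $1\leq|\det J|\leq2^{d/2}$, and that $J^{-1}$
is bounded together with its first derivatives.

For a smooth function $u$ on $\Gamma$ we define $\partial_ju$ by
$du=\sum_j\partial_ju\,dX_j$, i.e., $\nabla u=J^{-1}\nabla_Su$. This
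defines $H$ on $\Gamma$. If $u$ is holomorphic near $\Gamma$, then
$\partial_ju$ is the usual complex derivative. We put
$$
(u,v)=\int_\Gamma uv\,dX,\qquad dX=\det J\,dS .
$$
The form $\partial_ju\,dX$ is exact, so Stokes' theorem gives
$(Hu,v)=(u,Hv)$ for smooth $u,v$ if one of them has compact support.

We let $H_\Gamma$ be the maximal realisation of $H$ in $L^2(\Gamma)$.
Thus $H_\Gamma\psi=\phi$ means that $\psi,\phi\in L^2(\Gamma)$ and
$(\psi,H\chi)=(\phi,\chi)$ for all $\chi\in C_c^\infty(\Gamma)$. Every
square integrable solution of $H\psi=E\psi$ is then taken into account.

\begin{lemma}\label{contour}
Let $u$ be smooth on $\Gamma$, with $u$, $\nabla u$ and $Hu$ square
integrable. Then $(H_\Gamma\psi,u)=(\psi,Hu)$ for all $\psi$ in the
domain of $H_\Gamma$.
\end{lemma}

\begin{proof}
Let $\chi_n=\chi(|S|/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near
$0$. The bounds on $J^{-1}$ show that $\nabla\chi_n$ and $\Delta\chi_n$
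are uniformly $O(1/n)$. Hence $\chi_nu\to u$ and
\begin{equation}\label{cutoff}
H(\chi_nu)=\chi_nHu-2\la\nabla\chi_n,\nabla u\ra-u\Delta\chi_n\to Hu
\end{equation}
in $L^2(\Gamma)$. We use $\chi_nu$ as a test function and let
$n\to\infty$.
\end{proof}

\section{Eigenfunctions of the matrix models}\label{sec3}
We first realise $h$ as a self-adjoint operator, and we then transfer
its eigenfunctions to $\Gamma$.

\subsection{The spectrum of the partner}
By Lemma~\ref{cone}, $h$ is symmetric and non-negative on $\cS$. We
denote its Friedrichs extension by the same letter.

\begin{lemma}\label{discrete}
There is an orthonormal basis of $L^2(\Omega,m)$ consisting of real
eigenfunctions $f_n$ of $h$, with eigenvalues
$0<E_0\leq E_1\leq\cdots\to\infty$.
\end{lemma}

\begin{proof}
We compare $h$ with
\begin{equation}\label{h0}
h_0=-2\la P,\nabla^2\ra-2\nu\Tr\nabla+2\Tr P ,
\end{equation}
which satisfies
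$$
e^{\Tr P}h_0\,e^{-\Tr P}
=4\la P,\nabla\ra+2\nu N-2\la P,\nabla^2\ra-2\nu\Tr\nabla .
$$
Let $\mathcal{E}_n$ consist of the polynomials of degree at most $n$
multiplied by $e^{-\Tr P}$. The last two terms above lower the degree.
Since $h_0$ is symmetric, it therefore acts as $4n+2\nu N$ on
$\mathcal{E}_n\ominus\mathcal{E}_{n-1}$. The union of the
$\mathcal{E}_n$ is dense, because $e^{-2\Tr P}dm$ has a finite
exponential moment. Thus $h_0$ is essentially self-adjoint on $\cS$ and
has compact resolvent. As $h\geq h_0-C$ on $\cS$, the min-max principle
shows that $h$ has compact resolvent too. It commutes with complex
conjugation. Finally, $h\geq\Tr(P+A)^2$ as forms, and this function is
positive almost everywhere, so $E_0>0$.
\end{proof}

\subsection{Two integral transforms}
Let $X=S-i\kappa(S)$, and let $t_1,\dots,t_N$ be the eigenvalues of $S$.
For $P\in V$,
$$
\log|F(X,P)|=\sum_k\kappa(t_k)\big(\tfrac13\kappa(t_k)^2-t_k^2\big)
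-\la\kappa(S),A\ra-\la\kappa(S),P\ra .
$$
Here $c\leq\kappa(t)\leq\kappa(0)+|t|$ and
$|\la\kappa(S),A\ra|\leq|A|\sum_k\kappa(t_k)$. Consequently,
\begin{equation}\label{bound}
|F(X,P)|\leq C\exp\Big(-\tfrac14\sum_k\kappa(t_k)t_k^2-c\Tr P\Big),
\qquad X\in\Gamma,\ P\in\overline\Omega .
\end{equation}
In particular, $F$ has Gaussian decay in $S$. Derivatives of $F$ obey
the same bound up to polynomial factors. We define
\begin{equation}\label{B}
(B\psi)(P)=\int_\Gamma F(X,P)\psi(X)\,dX,\qquad
(B'f)(X)=\int_\Omega F(X,P)f(P)\,dm(P).
\end{equation}
These are Hilbert--Schmidt operators between $L^2(\Gamma)$ and
$L^2(\Omega,m)$, and
\begin{equation}\label{transpose}
\int_\Omega(B\psi)f\,dm=(\psi,B'f).
\end{equation}
The function $B\psi$ is entire in $P$ and belongs to $\cS$. The function
$B'f$ is holomorphic in the tube $V-i\Omega$, which contains $\Gamma$.

\begin{lemma}\label{intertwine}
If $\psi$ is in the domain of $H_\Gamma$, then $BH_\Gamma\psi=hB\psi$.
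If $f$ is in the domain of $h$, then $B'f$ is in the domain of
$H_\Gamma$ and $H_\Gamma B'f=B'hf$.
\end{lemma}

\begin{proof}
For $P\in\Omega$ we apply Lemma~\ref{contour} to $u=F(\cdot,P)$. With
Proposition~\ref{kernel} this gives
$(BH_\Gamma\psi)(P)=(\psi,h_PF(\cdot,P))=(hB\psi)(P)$. For $X$ in the
tube, $F(X,\cdot)$ belongs to $\cS$. Since $h$ is real and self-adjoint,
$$
(HB'f)(X)=\int_\Omega(h_PF)f\,dm=\int_\Omega F\,hf\,dm=(B'hf)(X).
$$
The right-hand side is square integrable on $\Gamma$.
\end{proof}

It remains to show that the transforms lose no information:

\begin{lemma}\label{injective}
The operators $B$ and $B'$ are injective.
\end{lemma}

\begin{proof}
Suppose that $B'f=0$ on $\Gamma$. By Section~\ref{sec23}, all complex
derivatives of $B'f$ can be computed along $\Gamma$, so $B'f$ vanishes
in the whole tube. Restricting to $V-i\mathbf 1$, we see that the finite
measure $e^{-\Tr P}f\,dm$ has zero Fourier transform. Hence $f=0$.

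Suppose next that $B\psi=0$ on $\Omega$, and put $u=F(\cdot,0)\psi$.
Since $B\psi$ is entire,
\begin{equation}\label{fourier}
\int_\Gamma u(X)e^{-i\la X,P\ra}dX=0\qquad\text{for all }P\in V .
\end{equation}
For $\lambda>0$ and $X,Y\in\Gamma$ let
$$
G_\lambda(X,Y)=\Big(\frac\lambda\pi\Big)^{d/2}e^{-\lambda\la X-Y,X-Y\ra}
=\frac1{(2\pi)^d}\int_Ve^{-|P|^2/4\lambda-i\la X-Y,P\ra}dP .
$$
For fixed $\lambda$ and $Y$, the integral of the modulus of the last
integrand is at most $C\exp(2\lambda\sum_k\kappa(t_k)^2)$. Since
$\kappa(t)=o(t^2)$, the bound \eqref{bound} allows us to apply Fubini's
theorem, and \eqref{fourier} gives
\begin{equation}\label{gauss}
\int_\Gamma u(X)G_\lambda(X,Y)\,dX=0 .
\end{equation}

We now show that $G_\lambda$ is an approximate identity. Let
$Y=S'-i\kappa(S')$ with $|S'|\leq R$. Write $S=\sum_kt_k\Pi_k$ and
$S'=\sum_lt'_l\Pi'_l$ with rank-one spectral projections. The matrix
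$w_{kl}=\la\Pi_k,\Pi'_l\ra$ is doubly stochastic, and hence
$|g(S)-g(S')|^2=\sum_{k,l}w_{kl}(g(t_k)-g(t'_l))^2$ for every real
function $g$. Put $\eta=1-\max_{|t|\leq R+1}|\kappa'(t)|>0$. For
$|t'|\leq R$ and all $t$ we have
$|t-t'|-|\kappa(t)-\kappa(t')|\geq\eta\min(|t-t'|,1)$, so that
$$
(t-t')^2-(\kappa(t)-\kappa(t'))^2\geq\frac{\eta(t-t')^2}{1+|t-t'|}.
$$
Summing with the weights $w_{kl}$, we obtain
\begin{equation}\label{lower}
\operatorname{Re}\la X-Y,X-Y\ra=|S-S'|^2-|\kappa(S)-\kappa(S')|^2
\geq\frac{\eta|S-S'|^2}{1+R+|S|}.
\end{equation}
Let $\chi$ be continuous on $\Gamma$ with support in $|S'|\leq R$, and
put $\chi_\lambda(X)=\int_\Gamma G_\lambda(X,Y)\chi(Y)\,dY$. By
\eqref{lower}, $|\chi_\lambda|\leq C(1+|S|)^{d/2}$ uniformly in
$\lambda$. The substitution $S'=S+v/\sqrt\lambda$ and dominated
convergence show that, as $\lambda\to\infty$,
$$
\chi_\lambda(X)\to\chi(X)\,\pi^{-d/2}\det J\int_Ve^{-\la Jv,Jv\ra}dv
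=\chi(X).
$$
For the last equality we diagonalise $J=J(S)$ and use
$\int_\R z\,e^{-z^2v^2}dv=\sqrt\pi$, valid for $|\arg z|<\pi/4$. By
\eqref{gauss}, $(u,\chi_\lambda)=0$. A second application of dominated
convergence gives $(u,\chi)=0$. Since $R$ and $\chi$ are arbitrary,
$u=0$, and thus $\psi=0$.
\end{proof}

\subsection{Reality and completeness}
We put $\psi_n=B'f_n$. These functions do not depend on $\Gamma$. Our
main result is the following:

\begin{prop}\label{main}
Let $A\in V$ and $s>-1$, and let $\Gamma$ be given by \eqref{kappa} and
\eqref{Gamma}.
\begin{enumerate}
\item[(a)] For every $E\in\C$ and $r\geq1$, the functions $\psi_n$ with
$E_n=E$ form a basis of $\ker(H_\Gamma-E)^r$. In particular, the
eigenvalues of $H_\Gamma$ are exactly the positive numbers $E_n$, and
there are no Jordan blocks.
\item[(b)] The $\psi_n$ extend to entire functions on $V_\C$, and they
span a dense subspace of $L^2(\Gamma)$.
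\item[(c)] The formula
$\la\psi,\phi\ra_+=\int_\Omega B\psi\,\overline{B\phi}\,dm$ defines an
inner product on $L^2(\Gamma)$. In the completion, $H_\Gamma$ is
essentially self-adjoint, and its closure is unitarily equivalent to
$h$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $h$ is self-adjoint, $\ker(h-E)^r=\ker(h-E)$.
Lemmas~\ref{intertwine} and \ref{injective} therefore give injections
\begin{equation}\label{chain}
\ker(h-E)\xrightarrow{\ B'\ }\ker(H_\Gamma-E)\subset\ker(H_\Gamma-E)^r
\xrightarrow{\ B\ }\ker(h-E).
\end{equation}
The space at the two ends is finite-dimensional, so all of them are
bijections. This proves (a).

It also shows that each $f_n$ is in the range of $B$, for every
$\Gamma$. Taking $\kappa\equiv c$ in \eqref{bound}, we find that
$f_n=O(e^{-c\Tr P})$ for every $c>0$. Hence $\psi_n$ is entire. Every
bounded linear functional on $L^2(\Gamma)$ has the form $(\psi,\cdot)$.
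If it annihilates all $\psi_n$, then $B\psi=0$ by \eqref{transpose}, and
so $\psi=0$. This proves (b).

The form in (c) is definite because $B$ is injective. The range of $B$
contains all $f_n$, so $B$ extends to a unitary map from the completion
onto $L^2(\Omega,m)$. This map carries $H_\Gamma$ to a restriction of
$h$ whose domain contains all $f_n$. The closure of such a restriction
is $h$.
\end{proof}

\begin{remark}\label{sectors}
If a unitary matrix over $\F$ commutes with $A$, then conjugation by it
commutes with $B$ and $B'$. Hence the proposition holds separately in
each isotypic component of the symmetry group. For $\F=\C$ and scalar
$A$ these components are the singlet and non-singlet sectors of $U(N)$.
\end{remark}

For special $s$ the partner is an ordinary Schr\"odinger operator:

\begin{cor}\label{complex}
Let $k\geq N$ be an integer and $s=\beta k/2-\delta$. Then the
eigenvalues of $H_\Gamma$ coincide, with multiplicities, with those of
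\begin{equation}\label{HZ}
-\tfrac12\Delta_Z+\Tr(ZZ^\dagger+A)^2,\qquad Z\in\F^{N\times k},
\end{equation}
on the square integrable functions invariant under right multiplication
of $Z$ by unitary matrices. The lowest eigenvalue is simple, and for
scalar $A$ its eigenfunction is a singlet.
\end{cor}

\begin{proof}
The invariant functions are the functions of $P=ZZ^\dagger$. By
Wishart's formula, the image of Lebesgue measure under $Z\mapsto P$ is a
multiple of $(\det P)^{\beta k/2-\delta}dP$. Moreover,
$$
\Delta_Zf(ZZ^\dagger)=4\la P,\nabla^2\ra f+2\beta k\Tr\nabla f,
$$
as one checks on the exponentials $f=e^{\la M,P\ra}$. For $f\in\cS$ the
function $f(ZZ^\dagger)$ is a Schwartz function. Thus the invariant part
of \eqref{HZ} is a self-adjoint extension of $h|_\cS$. It equals $h$,
since all $f_n$ lie in the range of $B$, and hence in $\cS$. The ground
state of \eqref{HZ} on the whole of $L^2$ is unique and positive
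\cite[Section~XIII.12]{RS}. It is therefore invariant under right
multiplication and, for scalar $A$, under left multiplication by unitary
matrices. The claim now follows from Proposition~\ref{main} and
Remark~\ref{sectors}.
\end{proof}

The example in the introduction is the case $\F=\C$, $k=N$, $A=0$.

\section{Comparison with the double-well model}\label{sec4}
In this section $\F=\C$, $s=0$ and $A=a\mathbf 1$ with $a\in\R$. The
assertion of \cite{MO,OM} is that the eigenvalues of $H$ agree, up to an
additive constant, with those of the self-adjoint operator
\begin{equation}\label{D}
D=-\Delta+\Tr(4X^4+4aX^2-2X)\quad\text{in }L^2(V).
\end{equation}
(In the notation of those papers, $2g/N=1$ and $m^2=-2a$, and we have
multiplied both Hamiltonians by $2$. Other values of $g$ are obtained by
scaling.) We test this assertion at large $a$, using the following
standard form of first order perturbation theory.

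\begin{lemma}\label{pert}
Let $T$ be $h_0$ from \eqref{h0}, or $-\Delta+4\Tr Y^2$ in $L^2(V)$. Let
$U_\epsilon\geq0$ be polynomials of bounded degree which converge to $U$
as $\epsilon\downarrow0$. Then the $n$th eigenvalue of the Friedrichs
extension of $T+\epsilon U_\epsilon$ tends to that of $T$. The
eigenvalues tending to $\lambda$ are $\lambda+\epsilon v_j+o(\epsilon)$,
where the $v_j$ are the eigenvalues of the compression of $U$ to
$\ker(T-\lambda)$.
\end{lemma}

\begin{proof}
The first claim follows from the min-max principle, using
$U_\epsilon\geq0$ in one direction and the eigenfunctions of $T$ as
trial functions in the other. Let $u_j^\epsilon$ be orthonormal
eigenfunctions for the eigenvalues $\lambda_j^\epsilon\to\lambda$. They
are bounded in the form norm of $T$. Hence every sequence $\epsilon\to0$
has a subsequence along which they converge in $L^2$ to orthonormal
functions $u_j$. If $T\phi=\mu\phi$, then
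$$
(\lambda_j^\epsilon-\mu)\la u_j^\epsilon,\phi\ra_{L^2}
=\epsilon\la u_j^\epsilon,U_\epsilon\phi\ra_{L^2}.
$$
Taking $\mu\neq\lambda$, we see that the $u_j$ lie in $\ker(T-\lambda)$,
and thus form a basis of it. Taking $\phi=u_j$, we see that
$(\lambda_j^\epsilon-\lambda)/\epsilon$ has a limit $v_j$. Taking a
general $\phi\in\ker(T-\lambda)$, we see that $u_j$ is an eigenvector of
the compression with eigenvalue $v_j$.
\end{proof}

\begin{prop}\label{differ}
Let $N\geq2$. As $a\to\infty$, the distance between the two lowest
eigenvalues is
$$
4\sqrt a+\frac{5N}{2a}+o(a^{-1})\quad\text{for }H_\Gamma,\qquad
4\sqrt a+\frac{2N}{a}+o(a^{-1})\quad\text{for }D .
$$
For all real $a$ outside a countable set, the set of eigenvalues of
$H_\Gamma$ is not a translate of the spectrum of $D$.
\end{prop}

\begin{proof}
By Proposition~\ref{main} we may replace $H_\Gamma$ by $h$. Put
$\epsilon=a^{-3/2}$ and $b=\sqrt\epsilon/4$. The substitutions
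$P=a^{-1/2}Q$ and $X=a^{-1/4}(Y+b\mathbf 1)$ give, up to additive
constants,
$$
h=\sqrt a\,\big(h_0+\epsilon\Tr Q^2\big),\qquad
D=\sqrt a\,\big(-\Delta+4\Tr Y^2+4\epsilon\Tr(Y+b\mathbf 1)^4\big).
$$
The unperturbed ground states are $e^{-\Tr Q}$ and $e^{-\Tr Y^2}$. Under
the corresponding probability measures, $R=2Q$ is a Wishart matrix with
$\Ex e^{\Tr MR}=\det(1-M)^{-N}$ for small $M\in V$, and $G=2Y$ is a
Gaussian matrix with $\Ex e^{\Tr MG}=e^{\Tr M^2/2}$. The limiting
perturbations are $U=\frac14\Tr R^2$ and $U=\frac14\Tr G^4$.

In both cases the first excited level lies at distance $4$ above the
ground state. It is spanned by the products of the ground state with
$\xi=\Tr MR-N\Tr M$ and $\xi=\Tr MG$, respectively, where $M\in V$.
Under $U(N)$ it splits into the singlet $M=\mathbf 1$ and the adjoint
representation $\Tr M=0$. By Schur's lemma the compression of $U$ is
scalar on each of these. The first order coefficient of the excitation
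energy is therefore $\operatorname{Cov}(\xi^2,U)/\Ex\xi^2$. We compute
it using $\sum_je_jMe_j=(\Tr M)\mathbf 1$.

In the Gaussian case $\Ex\xi^2=\Tr M^2$, and two integrations by parts
give
$$
\operatorname{Cov}(\xi^2,\Tr G^4)=\Ex\big(8\Tr M^2G^2+4\Tr MGMG\big)
=8N\Tr M^2+4(\Tr M)^2 .
$$
In the Wishart case the joint cumulant $c_n$ of
$\Tr M_1R,\dots,\Tr M_nR$ is $N$ times the sum, over the $(n-1)!$ cyclic
orderings, of the trace of the product of the $M_j$. Thus
$\Ex\xi^2=N\Tr M^2$. With $\zeta_j=\Tr e_jR$ we have
$\Tr R^2=\sum_j\zeta_j^2$, and
\begin{align*}
\operatorname{Cov}(\xi^2,\Tr R^2)
&=\sum_j\big(c_4(\xi,\xi,\zeta_j,\zeta_j)
+2c_3(\xi,\xi,\zeta_j)c_1(\zeta_j)+2c_2(\xi,\zeta_j)^2\big)\\
&=\big(4N^2\Tr M^2+2N(\Tr M)^2\big)+4N^2\Tr M^2+2N^2\Tr M^2 .
\end{align*}
By Lemma~\ref{pert}, the lowest $N^2$ excitation energies are
$4\sqrt a+v/a+o(a^{-1})$, with $v$ given by
\begin{equation}\label{table}
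\begin{array}{c|cc}
 &\text{adjoint}&\text{singlet}\\ \hline
h&5N/2&3N\\
D&2N&3N
\end{array}
\end{equation}
All higher ones are at least $(8-o(1))\sqrt a$. This proves the first
claim.

The terms of $h$ and $D$ which depend on $a$ are form bounded, with
relative bound zero, by the remaining ones. Both operators thus form
self-adjoint holomorphic families of type (B) with compact resolvent,
and their eigenvalues are given by countably many real analytic
functions of $a\in\R$ \cite[Chapter~VII, Sections~3 and 4]{Kato}. The
lowest eigenvalue of each operator is always simple, so it is one of
these functions. Hence the excitation energies are also given by
countably many analytic functions. For large $a$ the groups of levels in
\eqref{table} are separated, so one such function $\Lambda$ for $h$
satisfies $\Lambda(a)=4\sqrt a+5N/(2a)+o(a^{-1})$. If the two sets of
eigenvalues were translates for uncountably many $a$, then $\Lambda$
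would agree with a fixed excitation energy of $D$ for uncountably many
$a$, and hence identically. This contradicts \eqref{table}.
\end{proof}

\begin{remark}
The singlet entries in \eqref{table} agree, as the one-dimensional
equivalence \cite{BG,JM} requires. The derivation in \cite{MO}
substitutes $X=-2i\sqrt{1+iY}$ and replaces the kinetic term
$\Tr\dot X^2$ by $\Tr\big(\dot Y^2(1+iY)^{-1}\big)$. In an eigenbasis of
$Y$, however,
$$
\Tr\dot X^2=\sum_{k,l}
\frac{4|\dot Y_{kl}|^2}{(\sqrt{1+iy_k}+\sqrt{1+iy_l})^2}.
$$
The two expressions differ in the terms with $k\neq l$, which describe
the motion of the eigenvectors.
\end{remark}

\section{Eigenfunctions of the Calogero models}\label{sec5}
We now replace matrices by $N$ particles with a coupling parameter
$\theta\geq0$. Let $\sigma_{kl}$ exchange $x_k$ and $x_l$, and let
$$
T_k=\partial_k+\theta\sum_{l\neq k}\frac{1-\sigma_{kl}}{x_k-x_l}
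$$
be the Dunkl operators \cite{Dun}. For $a\in\R$ and $s>-1$ we consider
\begin{equation}\label{HC}
H=-\sum_kT_k^2-\sum_k\big(x_k^4+2ax_k^2-2isx_k\big)
\end{equation}
on the contour $\Gamma=\{x_k=t_k-i\kappa(t_k):t\in\R^N\}$. On $\Gamma$
we have $\operatorname{Re}(x_k-x_l)^2\geq0$, so the weight
$\omega(x)=\prod_{k<l}\big((x_k-x_l)^2\big)^\theta$ is defined by
principal powers. Conjugation by $\omega^{1/2}$ turns $-\sum_kT_k^2$
into
$$
-\sum_k\partial_k^2
+\sum_{k<l}\frac{2\theta(\theta-\sigma_{kl})}{(x_k-x_l)^2}.
$$
On symmetric functions this is the Calogero Hamiltonian, and the other
symmetry types give its spin versions. We put
$L^2(\Gamma)=L^2(\R^N,|\omega|dt)$ and $(u,v)=\int_\Gamma uv\,\omega\,dx$,
and we define $H_\Gamma$ as in Section~\ref{sec23}. The partner is
\begin{equation}\label{hC}
h=-2\sum_kT_kp_kT_k-2s\sum_kT_k+\sum_k(p_k+a)^2
\end{equation}
on $\Omega=(0,\infty)^N$, with $dm=\omega(p)\prod_kp_k^s\,dp$. In the
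variables $z_k=\sqrt{p_k}$ it is a Calogero operator of type $B_N$ with
the confining potential $\sum_k(z_k^2+a)^2$.

We need the following facts about the Dunkl kernel $\mathsf E$; see
\cite{dJ}. It is entire on $\C^N\times\C^N$ and symmetric in its two
arguments, and
$$
T_k^x\mathsf E(x,y)=y_k\mathsf E(x,y),\quad \mathsf E(0,y)=1,\quad
|\mathsf E(x,y)|\leq\sqrt{N!}\,\max_{\sigma\in S_N}
e^{\operatorname{Re}\la\sigma x,y\ra}.
$$
Moreover, the Dunkl transform
$g\mapsto\int_{\R^N}\mathsf E(\cdot,-ip)g(p)\omega(p)\,dp$ is injective
on $L^1(\R^N,\omega\,dp)$. We put
\begin{equation}\label{FC}
F(x,p)=e^{-iW(x)}\mathsf E(x,-ip),\qquad
W(x)=\sum_k\big(\tfrac13x_k^3+ax_k\big),
\end{equation}
and we define $B$ and $B'$ by \eqref{B}, with $\omega\,dx$ in place of
$dX$.

\begin{prop}\label{calogero}
For all $N\geq1$, $\theta\geq0$, $a\in\R$ and $s>-1$, the conclusions of
Lemma~\ref{discrete} and Proposition~\ref{main} hold for the operators
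\eqref{HC} and \eqref{hC}, with $V=\R^N$.
\end{prop}

\begin{proof}
We verify the ingredients of Sections~\ref{sec2} and \ref{sec3} in turn.

\emph{Kernel identity.} Since $W$ is symmetric,
$e^{iW}T_ke^{-iW}=T_k-i(x_k^2+a)$. Thus
$$
e^{iW}He^{-iW}=\sum_k\big(-T_k^2+i(T_kx_k^2+x_k^2T_k)+2iaT_k
+2isx_k+a^2\big).
$$
On $\mathsf E(x,-ip)$, the operators $T_k^x$ and $x_k$ act as $-ip_k$
and $iT_k^p$, and the order of products is reversed. We obtain
\eqref{hC}, except that $2T_kp_kT_k$ is replaced by
$T_k^2p_k+p_kT_k^2$. The difference is $[T_k,[T_k,p_k]]$. Since
$[T_k,p_k]=1+\theta\sum_{l\neq k}\sigma_{kl}$, its sum over $k$ is
$\theta\sum_{k<l}[T_k+T_l,\sigma_{kl}]=0$. Hence $H_xF=h_pF$.

\emph{Integration by parts.} We have
$$
(vT_ku+uT_kv)\,\omega=\partial_k(uv\omega)-\theta\omega\sum_{l\neq k}
\frac{v\,\sigma_{kl}u+u\,\sigma_{kl}v}{x_k-x_l}.
$$
For $\theta>0$ the $l$th summand, multiplied by $\omega$, is locally
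integrable and odd under $\sigma_{kl}$. Thus $T_k$ is skew-symmetric on
$\Gamma$ if $u$ or $v$ has compact support. On $\Omega$ we multiply the
same formula by $\prod_lp_l^s$ and take $u=p_kT_kf$, $v=g$. There is no
boundary term, because $p_k^{1+s}$ vanishes at $p_k=0$. This gives
$$
\int_\Omega(-T_kp_kT_kf-sT_kf)g\,dm=\int_\Omega p_k(T_kf)(T_kg)\,dm,
\qquad f,g\in\cS,
$$
which replaces Lemma~\ref{cone}. Here $T_k$ preserves $\cS$, since its
difference quotients are averages of derivatives over segments in
$\Omega$ on which $\sum_lp_l$ is constant.

For Lemma~\ref{contour} we use
$$
\sum_kT_k^2=\sum_k\partial_k^2+2\theta\sum_{k<l}
\Big(\frac{\partial_k-\partial_l}{x_k-x_l}
-\frac{1-\sigma_{kl}}{(x_k-x_l)^2}\Big).
$$
As $\chi_n$ is symmetric, the equality in \eqref{cutoff} holds with
$\Delta\chi_n$ replaced by $\sum_kT_k^2\chi_n$. This is again $O(1/n)$:
the function $(\partial_k-\partial_l)\chi_n$ vanishes at $t_k=t_l$ and
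has first derivatives $O(1/n)$, and $|x_k-x_l|\geq|t_k-t_l|$.

\emph{Discrete spectrum.} Let $h_0$ be \eqref{hC} with the potential
replaced by $2\sum_kp_k$. We have
$\sum_k(T_kp_k+p_kT_k)=2\sum_kp_k\partial_k+N+\theta N(N-1)$, and
therefore
$$
e^{\sum p_k}h_0\,e^{-\sum p_k}=4\sum_kp_k\partial_k
+2N\big(1+\theta(N-1)+s\big)-2\sum_k(T_kp_k+s)T_k .
$$
The last term lowers the degree, so the proof of Lemma~\ref{discrete}
applies.

\emph{The transforms.} The bound on $\mathsf E$ gives
$|\mathsf E(x,-ip)|\leq\sqrt{N!}\,e^{-c\sum p_k}$ on
$\Gamma\times\overline\Omega$, and hence \eqref{bound}. Cauchy's
estimates on discs of radius $1/(1+|x|)$ in $p$, or $1/(1+|p|)$ in $x$,
give the same bound for the derivatives in $p$, or in $x$, up to
polynomial factors. As before, $B\psi$ is entire and belongs to $\cS$,
and $B'f$ is holomorphic in $\R^N-i\Omega$. Lemma~\ref{intertwine}
follows.

If $B\psi=0$, we apply monomials in the $T_k^p$ and set $p=0$. This
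shows that all moments $\int_\Gamma u\,x_1^{n_1}\cdots x_N^{n_N}dx$ of
$u=e^{-iW}\psi\omega$ vanish. Since $|u|e^{C|t|}$ is integrable for
every $C$, we may sum the exponential series and obtain \eqref{fourier}.
The rest of the argument in Lemma~\ref{injective}, restricted to
diagonal matrices, gives $\psi=0$. If $B'f=0$ on $\Gamma$, then $B'f=0$
in the tube. The vector $\mathbf 1=(1,\dots,1)$ is fixed by $S_N$, so
$\mathsf E(t-i\mathbf 1,-ip)=e^{-\sum p_k}\mathsf E(t,-ip)$. Hence the
function $e^{-\sum p_k}f\prod_kp_k^s$, extended by zero outside
$\Omega$, has zero Dunkl transform, and $f=0$.

The proof of Proposition~\ref{main} uses only these facts.
\end{proof}

\section{Concluding remarks}\label{sec6}
We end with comments on the new inner product and on the range of
parameters.

\subsection{The two inner products}
In the matrix case the integral over $\Omega$ in
Proposition~\ref{main}(c) is a gamma integral \cite[Chapter~VII]{FK}. Up
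to a positive factor,
$$
\la\psi,\phi\ra_+=\int_\Gamma\int_\Gamma
\frac{F(X,0)\psi(X)\,\overline{F(Y,0)\phi(Y)}}
{\det\big(i(X-\overline Y)\big)^{\nu}}\,dX\,\overline{dY},
$$
where $\overline Y$ is the conjugate of $Y$ with respect to the real
form $V$. The metric operator $B^*B$ is bounded and injective. It is
also compact, so $\la\cdot,\cdot\ra_+$ is not equivalent to the inner
product of $L^2(\Gamma)$. In the completion for $\la\cdot,\cdot\ra_+$
the whole spectrum consists of the numbers $E_n$, and the time evolution
is unitary. In $L^2(\Gamma)$ we have determined all eigenvalues and
generalised eigenfunctions, but we make no claim about the resolvent
set.

\subsection{The range of parameters}
The bound on $s$ cannot be lowered. For $N=1$ and every $s<-1$ there are
values of $A$ for which \eqref{H} has non-real eigenvalues; see
\cite{EG}, where $J=-s$. We have not treated the endpoint $s=-1$, at
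which the measure $m$ ceases to be finite near $\partial\Omega$. The
kernel identity is special to quartic potentials, and our results do not
cover the potentials $-\Tr(iX)^p$ with $p\neq4$ which are also
considered in \cite{MO}.

\end{document}
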